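\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\CC}{\mathcal C}
\newcommand{\Ch}{\widehat{\mathcal C}}
\newcommand{\Gh}{\widehat G}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ac}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\newcommand{\eb}{\mathbf e}
\newcommand{\rb}{\mathbf r}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Yang--Yang generating function and Bergman tau-function:\\ a short proof}
\author{Claude}
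\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small 2020 Mathematics Subject Classification. Primary 53D30, Secondary 34M45, 34E20.}

\begin{abstract}
We consider second order equations with double poles on a Riemann surface and give short proofs
of two theorems of Bertola and Korotkin. The first says that the monodromy map takes the bracket
of periods to minus the Goldman bracket. The second expresses the leading WKB term of the
generating function of this map through the Bergman tau-function. The proofs need no Poisson
brackets of potentials and no analysis at turning points, and the differential equations for the
tau-function are derived along the way. An overall factor $2$ in the original formula is corrected.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
\partial^2\phi+\Big(\frac12S_B-\frac{Q}{\hbar^2}\Big)\phi=0,\qquad \hbar>0,
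\end{equation}
for a $-1/2$-differential $\phi$ on a compact Riemann surface $\CC$ of genus $g\ge0$ with a
Torelli marking. Here $S_B$ is the Bergman projective connection. It is read off from the prime
form $E(x,y)$: in a local coordinate,
\begin{equation}\label{B}
B(x,y)=\partial_x\partial_y\log E(x,y)=\frac1{(x-y)^2}+\frac16S_B(x)+O(x-y).
\end{equation}
The quadratic differential $Q$ has $n\ge1$ double poles $z_j$, with biresidues $r_j^2$, and
$4g-4+2n>0$ simple zeros $x_i$. We write $\Qc_{g,n}$ for the space of such pairs $(\CC,Q)$ and
$\Qc_{g,n}[\rb]$ for the leaf on which all $r_j$ are fixed.

Let $\Ch$ be the canonical cover $v^2=Q$ and $\mu$ its involution. The odd part $H_-$ of the
first real homology of $\Ch$, punctured at the poles of $v$, has a basis
\[
\{a_j^-,b_j^-\}_{j=1}^{g_-},\quad \{t_j^-\}_{j=1}^n,\qquad g_-=3g-3+n .
\]
Here $a_j^-\circ b_j^-=1/2$, all other pairs have zero intersection, and $t_j^-$ is half the
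difference of the loops around the two points over $z_j$. The periods $A_j=\int_{a_j^-}v$ and
$B_j=\int_{b_j^-}v$ are local coordinates on $\Qc_{g,n}[\rb]$. For closed $1$-forms, or for
any linear functionals on $H_-$, put
\[
\langle w,w'\rangle=\sum_{j=1}^{g_-}\Big(\int_{b_j^-}w\int_{a_j^-}w'-\int_{a_j^-}w\int_{b_j^-}w'\Big).
\]
We use $\dd$ for the differential on the surface and $\delta$ for the differential on the leaf.
The homological symplectic form and its potential are
\begin{equation}\label{hom}
\Omega_{hom}=\delta\theta_{hom}=\frac2{\hbar^2}\sum_j\delta B_j\wedge\delta A_j,\qquad
\theta_{hom}=\frac1{\hbar^2}\langle v,\delta v\rangle .
\end{equation}
With the convention that $\dd p\wedge\dd q$ corresponds to $\{p,q\}=1$, this form inverts the
bracket $\{\int_{s_1}v,\int_{s_2}v\}_{hom}=\hbar^2\,s_2\circ s_1$ on $\Qc_{g,n}$.

The monodromy of \eqref{eq} defines a map $\Fc$ to the $PSL(2,\mathbb C)$ character variety
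$CV_{g,n}$. This variety carries the Goldman bracket
\begin{equation}\label{gold}
\{\tr M_\gamma,\tr M_{\gamma'}\}_G=\frac12\sum_{p\in\gamma\cap\gamma'}\varepsilon(p)
\big(\tr M_{\gamma_p\gamma'}-\tr M_{\gamma_p\gamma'^{-1}}\big),
\end{equation}
where $\varepsilon(p)$ is the local intersection index and the loops are composed at $p$.
Traces refer to a local lift to $SL(2,\mathbb C)$. Let $\Omega_G$ be the inverse of \eqref{gold}
on a leaf with fixed local monodromy eigenvalues. The first of the two theorems of Bertola and
Korotkin \cite{BK} is the following.

\begin{theorem}\label{thP}
The map $\Fc:\Qc_{g,n}\to CV_{g,n}$ is Poisson for the homological bracket and minus the Goldman
bracket. On the leaves, $\Fc^*\Omega_G=-\Omega_{hom}$.
\end{theorem}

This statement goes back to Kawai's theorem \cite{Kawai}. In period coordinates it was proved in
\cite{BKN} for holomorphic $Q$ and in \cite{Kor} for simple poles, by computing the bracket of
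potentials and from it the bracket of traces. The same computation is invoked in \cite{BK}.

Suppose now that $\Re r_j<0$ and that no horizontal trajectory of $Q$ joins two zeros. We call
such $Q$ \emph{saddle-free}. It determines a triangulation $\Sigma_Q$ of $\CC$, and the
logarithmic shear coordinates of $\Sigma_Q$ form a linear functional $\rho:\ell\mapsto\rho_\ell$
on $H_-$ (Section \ref{secshear}). The form $-\Omega_G$ has the potential
\[
\theta_G=\langle\rho,\delta\rho\rangle
=\sum_j\big(\rho_{b_j^-}\delta\rho_{a_j^-}-\rho_{a_j^-}\delta\rho_{b_j^-}\big).
\]

\begin{definition}[\cite{BK}, after \cite{NRS}]
The Yang--Yang generating function $\Gc$ is a local primitive of $\Fc^*\theta_G-\theta_{hom}$
on $\Qc_{g,n}[\rb]$.
\end{definition}

Let $S_v$ be the Schwarzian derivative of $\int^xv$, and put
\begin{equation}\label{qv1}
q=\frac{S_B-S_v}{2Q},\qquad v_1=-\frac12\,q\,v .
\end{equation}
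Thus $v_1$ is the coefficient of $\hbar$ in the WKB differential $\hbar^{-1}v+\hbar v_1+\dots$
of \eqref{eq}. The main theorem of \cite{BK} can now be stated.

\begin{theorem}\label{thM}
Let $Q$ be saddle-free. Let $\tau_B$ be the Bergman tau-function, given by the explicit formula
\eqref{tau}, and let the cycles $a_j^-,b_j^-$ avoid the tree $\Gh$ used in its definition
(Section \ref{seccover}). Then $Q$ has a neighbourhood in $\Qc_{g,n}[\rb]$ on which
$\Fc^*\theta_G-\theta_{hom}$ is closed for all small $\hbar$. On this neighbourhood, for a
suitable choice of the additive constant in $\Gc$,
\begin{equation}\label{main}
\Gc=-6\pi i\log\tau_B+\langle v,v_1\rangle+O(\hbar^2)
\end{equation}
uniformly as $\hbar\to0^+$.
\end{theorem}

\begin{remark}\label{rem2}
Theorem 5.1 of \cite{BK} (we use the numbering of the arXiv version) has
$-12\pi i\log\tau_B+2\langle v,v_1\rangle$ on the right. With the definitions of that paper,
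which are the ones above, this is the expansion of $2\Gc$. The difference comes from slips in
constants. The computation preceding that theorem already has $\langle v,v_1\rangle$ with
coefficient $1$. The differential $v_1$ equals $-qv/2$ in Section 5.2.1 there but is written as
$qv$ elsewhere. For the constant in the equations for $\tau_B$ see Remark \ref{remtau}. We have
also restored the factor $1/6$ in \eqref{B}, which makes $S_B$ a projective connection.
\end{remark}

The proof in \cite{BK} has three large inputs: the bracket computation of \cite{BKN}, a
Riemann--Hilbert problem assembled from Airy parametrices, and the variational theory of $\tau_B$
developed in \cite{KK,KalKor,BK1}. The extensions \cite{Klimov,BDK} follow the same scheme.
An alternative for the second input is a Borel summation theorem of the kind proved in \cite{Alleg}.

We use none of these. We deform $Q$ by adding to $v$ a closed $1$-form which vanishes near the
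zeros and poles, so that all singular points are left untouched. The theorems then follow from
three formulas:
\begin{align}
\Fc^*\Omega_G&=-\Omega_{hom}-2\,\delta\langle v_1,\delta v\rangle, \label{I}\\
\langle v_1,\delta v\rangle&=-3\pi i\,\delta\log\tau_B, \label{II}\\
\rho_\ell&=\hbar^{-1}\int_\ell v+\hbar\int_\ell v_1+O(\hbar^3). \label{III}
\end{align}
The first is the Atiyah--Bott integral evaluated in a flat coordinate. The second comes from one
Taylor coefficient of a theta-function identity. The third needs only the Riccati equation along
trajectories that stay away from the zeros. The same equation \eqref{II} thus gives both the
Poisson property and the tau-function in \eqref{main}.

The tools have well-known sources. The theta-function identities are Fay's \cite{Fay73,Fay92},
and their use in computing a variation is the stress-tensor argument of chiral bosonization
\cite{VV}. Estimating shear coordinates through Wronskians along generic trajectories is an idea
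of Gaiotto, Moore and Neitzke \cite{GMN}, applied to opers in \cite{Gaiotto}. The formula for
$\Omega_G$ in shear coordinates is Fock's \cite{Fock}; we reprove it in the appendix.

Apart from classical function theory on Riemann surfaces, we quote three general facts: periods
are local coordinates \cite{BS}, a saddle-free differential cuts the surface into strips
\cite{Strebel,BS}, and $\Omega_G$ is the Atiyah--Bott form (Section \ref{secmon}).

\section{Deformations of quadratic differentials with double poles}

\subsection{Canonical cover and local coordinates}\label{seccover}

Let $z_j^{(1)}$ be the point over $z_j$ at which $v$ has residue $r_j$. Choose a tree in $\CC$
which contains all the poles, has $x_1$ as an endpoint, and meets no other zero. In \cite{BK} it
is a spanning tree of $\Sigma_Q$ with an arc to $x_1$ attached. Its preimage $\Gh\subset\Ch$ is
again a tree. We take $a_j^-,b_j^-$ in $\Ch\setminus\Gh$.

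Away from the zeros and poles we use a \emph{flat coordinate} $z$, with $\dd z=v$. At $x_i$ and
at $z_j$ we use the \emph{distinguished coordinates}
\begin{equation}\label{dist}
\zeta=\Big(\int_{x_i}^xv\Big)^{2/3}\quad\text{and}\quad
\zeta=\exp\Big(\frac1{r_j}\int_{x_1}^xv\Big),
\end{equation}
where the second path follows $\Gh$ towards $z_j^{(1)}$. For $\phi=\psi\,v^{-1/2}$, equation
\eqref{eq} becomes
\begin{equation}\label{flat}
\psi_{zz}=(\hbar^{-2}-q)\,\psi .
\end{equation}
At $z_j$ we have $v=r_j\dd\zeta/\zeta$ and $q=(\zeta^2S_B(\zeta)-\frac12)/(2r_j^2)$. So $q$ is
holomorphic there, $q(z_j)=-1/(4r_j^2)$, and the exponents of \eqref{flat} in $\zeta$ are
$\pm\nu_j$ with $\nu_j^2=r_j^2/\hbar^2+1/4$.

\subsection{Variation of the period coordinates}\label{secvar}

Let $\Gamma$ be the union of $\Gh$ and the branch points. Its components are contractible, so
every odd cohomology class on $\Ch$ contains a smooth odd closed form vanishing near $\Gamma$.
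Choose such forms $\eta_1,\dots,\eta_{2g_-}$ dual to the cycles $a_j^-,b_j^-$, and put
\[
v_t=v+\sum_k t_k\eta_k .
\]
For small $t\in\mathbb C^{2g_-}$, the local primitives of $v_t$ away from $\Gamma$, together with
the old charts near $\Gamma$, define a complex structure on the smooth surface $\CC$. For this
structure $v_t^2$ is a meromorphic quadratic differential with the same biresidues. The $t_k$ are
the increments of $A_j,B_j$, so this family is a chart of $\Qc_{g,n}[\rb]$. Normalized Abelian
differentials depend smoothly on $t$, by the regularity theory of the Beltrami equation.

In computations $\delta$ is the derivative in one of the $t_k$ at a fixed point of the smooth
surface. Thus $\delta v=\eta$ is one of the $\eta_k$. Near $\Gamma$, the form $v$, the flat
coordinates and the coordinates \eqref{dist} do not depend on $t$.

\begin{lemma}
If $w$ is a smooth odd closed $1$-form on $\Ch\setminus\Gamma$, then
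\begin{equation}\label{bil}
\int_\CC\eta\wedge w=\langle w,\delta v\rangle .
\end{equation}
\end{lemma}

\begin{proof}
A loop around a component of $\Gamma$ is an even cycle, so $w$ has zero period on it. Hence $w$
can be modified near $\Gamma$, off the support of $\eta$, to a smooth odd closed form on $\Ch$.
Now apply the Riemann bilinear relation, using $\int_\CC=\frac12\int_{\Ch}$ and
$a_j^-\circ b_j^-=\frac12$.
\end{proof}

\section{Monodromy map}\label{secmon}

Call $\rb$ \emph{generic} if none of the numbers $2\nu_j$ and $2\sum_j\pm\nu_j$ is an integer.
Such $\rb$ are dense. For them each local monodromy has distinct eigenvalues and the monodromy
group is irreducible.

We use the following description of $\Omega_G$, due to Atiyah--Bott and Goldman
\cite{AB,Gold84,Gold86}; for punctured surfaces see \cite{GHJW,Lawton}. At an irreducible flat
connection $\dd-\Lc$ with such local monodromies, the leaf of $CV_{g,n}$ has dimension $2g_-$.
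Its tangent vectors are the classes of compactly supported $\mathfrak{sl}_2$-valued $1$-forms
which are closed for $\nabla=\dd-[\Lc,\cdot\,]$, and
\begin{equation}\label{AB}
\Omega_G(X,Y)=\int_\CC\tr(X\wedge Y).
\end{equation}

\begin{proposition}\label{prI}
Formula \eqref{I} holds for generic $\rb$.
\end{proposition}

\begin{proof}
In the frame $(\psi,\psi_z)^T$, equation \eqref{flat} is the connection with matrix
\[
\Lc=\begin{pmatrix}0&v\\ w&0\end{pmatrix},\qquad w=(\hbar^{-2}-q)v=\hbar^{-2}v+2v_1 .
\]
Near a zero of $Q$ we use instead the frame $(\phi,\phi_\zeta)^T$. The transition matrices do not
depend on $t$, so we have a family of connections on one fixed $PSL(2)$-bundle. Near a zero,
$\delta\Lc$ is a holomorphic $1$-form in the second frame.

Near $z_j$ we have $\Lc=(L_0+O(\zeta))\dd\zeta/\zeta$, where $L_0$ is independent of $t$ and has
eigenvalues $\pm\nu_j$. So $\delta\Lc$ is holomorphic there too. The operators
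$k-\operatorname{ad}L_0$, $k\ge1$, are invertible, and the Frobenius method gives a holomorphic
solution $\epsilon$ of $\nabla\epsilon=\delta\Lc$ in a disc around $z_j$. Let $\chi$ be a cutoff
function supported in this disc and equal to $1$ near $z_j$. Subtracting $\nabla(\chi\epsilon)$
from $\delta\Lc$ at each pole gives a compactly supported representative.

For two variations $\delta_1,\delta_2$, the disc contributes $\oint\tr(\epsilon_1\delta_2\Lc)$ to
\eqref{AB} by Stokes' theorem, and this is zero by Cauchy's theorem. Also
$\tr(\delta_1\Lc\wedge\delta_2\Lc)=0$ near the zeros and poles. Therefore, by \eqref{bil},
\[
\Fc^*\Omega_G(\delta_1,\delta_2)=\int_\CC(\delta_1v\wedge\delta_2w-\delta_2v\wedge\delta_1w)
=\langle\delta_2w,\delta_1v\rangle-\langle\delta_1w,\delta_2v\rangle .
\]
In other words $\Fc^*\Omega_G=-\delta\langle w,\delta v\rangle$, and
$\langle w,\delta v\rangle=\theta_{hom}+2\langle v_1,\delta v\rangle$.
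\end{proof}

\section{Bergman tau-function and its differential equations}

\subsection{Definition of $\tau_B$}

Let $u=(u_1,\dots,u_g)$ be the normalized holomorphic differentials on $\CC$, $\Omega$ the period
matrix and $\Theta$ the theta-function. Let $\Ac_x$ be the Abel map based at $x$ and $K^x$ the
vector of Riemann constants. Write $(Q)=\sum d_iP_i$, with $d_i=1$ or $-2$. As in \cite{BK}, the
fundamental polygon of $\CC$ is chosen so that
\begin{equation}\label{AK}
K^x=-\tfrac14\Ac_x((Q)).
\end{equation}

\begin{definition}
With $\mathcal W$ the Wronskian of $u_1,\dots,u_g$, put
$c(x)=\mathcal W(x)^{-1}(u(x)\cdot\partial_{\mathbf w})^g\,\Theta(\mathbf w)|_{\mathbf w=K^x}$.
The Bergman tau-function is
\begin{equation}\label{tau}
\tau_B=c(x)^{2/3}\bigg(\frac{Q(x)}{\prod_iE(x,P_i)^{d_i}}\bigg)^{(g-1)/6}\prod_{i<j}E(P_i,P_j)^{d_id_j/24}.
\end{equation}
For $g=0$ we set $\Theta=c=1$.
\end{definition}

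Throughout this section, differentials and prime forms are evaluated in the coordinates
\eqref{dist} at the points $P_i$, and in a flat coordinate at all other points.

\subsection{Rauch formulas and Fay identities}

Let $D=\sum n_kR_k$ be a divisor of degree zero with rational coefficients, supported inside the
polygon. Then $\omega_D=\sum n_k\,\dd_x\log E(x,R_k)$ is the differential of the third kind with
residues $n_k$ and zero $a$-periods. We write $\int_D\omega=\sum n_k\int^{R_k}\omega$, with paths
inside the polygon. For a quadratic differential $F$ put
\[
[F]=\frac1{2\pi i}\int_\CC\frac FQ\;v\wedge\eta .
\]

\begin{lemma}[Rauch formulas]\label{rauch}
If $\eta$ vanishes near the points $R_k$ and $p$, then
\[
\delta\Omega_{\alpha\beta}=2\pi i[u_\alpha u_\beta],\qquad
\delta\!\int_Du_\alpha=[u_\alpha\omega_D],\qquad
\delta u_\alpha(p)=[u_\alpha B(p,\cdot)],
\]
\[
\delta\sum_{k<l}n_kn_l\log E(R_k,R_l)=\tfrac12[\omega_D^2].
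\]
\end{lemma}

\begin{proof}
Let $\omega=fv$ be $u_\alpha$ or $\omega_D$. Its $a$-periods and residues are constant, so
$\delta\omega=\delta f\,v+f\eta$ is a smooth closed form with zero $a$-periods. If $\omega'=f'v$
is a differential with residue divisor $D'$ and at most simple poles, then
$\omega'\wedge\delta\omega=ff'\,v\wedge\eta$. Stokes' theorem on the polygon gives
\[
2\pi i[\omega\omega']=\sum_\alpha\oint_{a_\alpha}\omega'\oint_{b_\alpha}\delta\omega
+2\pi i\int_{D'}\delta\omega .
\]
The pairs $(\omega,\omega')=(u_\alpha,u_\beta)$ and $(u_\alpha,\omega_D)$ give the first two
formulas. The third is the $p$-derivative of the second for $D=p-p'$. The pair
$(\omega_D,\omega_{D'})$ with $D'=\sum n_kR_k'$ gives
$[\omega_D\omega_{D'}]=\sum_{k,l}n_kn_l\,\delta\log E(R'_l,R_k)$. Let $R'_k\to R_k$. The diagonal
terms tend to zero because the local coordinates at $R_k$ are fixed, and the last formula follows.
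\end{proof}

Choose generic points $p_0,\dots,p_g$ in the open set where all $\eta_k$ vanish. From now on
\[
D=p_1+\dots+p_g-p_0-\tfrac14(Q),\qquad \eb=\int_Du,\qquad
Z=\Theta(\eb)\prod_{k<l}E(R_k,R_l)^{n_kn_l}.
\]
Let $\tilde u_\beta$ be the holomorphic differentials with
$\tilde u_\beta(p_\gamma)=\delta_{\beta\gamma}$ for $1\le\beta,\gamma\le g$.

\begin{lemma}[Fay identities]
Up to a nonzero numerical factor,
\begin{equation}\label{fay1}
Z=\tau_B^{3/2}\,\det\big(u_\alpha(p_\beta)\big)_{\alpha,\beta=1}^g .
\end{equation}
For $x,y$ in one flat chart,
\begin{equation}\label{fay2}
\frac{\Theta(\eb+\int_y^xu)}{\Theta(\eb)\,E(x,y)}\exp\int_y^x\omega_D
=\omega_{y-p_0}(x)-\sum_{\beta=1}^g\omega_{y-p_0}(p_\beta)\,\tilde u_\beta(x).
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma(x)=Q(x)^{1/4}\prod_iE(x,P_i)^{-d_i/4}$ and $\Pi=\prod_{i<j}E(P_i,P_j)^{d_id_j/16}$.
Then $\sigma$ is a holomorphic $g/2$-differential without zeros on the universal cover, and
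$\tau_B^{3/2}=c\,\sigma^{g-1}\Pi$. Up to a root of unity,
\begin{equation}\label{Z}
Z=\Pi\;\Theta(\eb)\,
\frac{\prod_{1\le\beta<\gamma}E(p_\beta,p_\gamma)\,\prod_{\beta\ge1}\sigma(p_\beta)}
{\sigma(p_0)\prod_{\beta\ge1}E(p_\beta,p_0)} .
\end{equation}
The right side is a function of $p_0$ and a $1$-form in each $p_\beta$, $\beta\ge1$. By \eqref{AK}
and Riemann's theorem, $\Theta(\eb)$ vanishes when $p_0=p_\beta$, but not identically. So
\eqref{Z} has no poles.

Along $b_\alpha$, the functions $\Theta(\mathbf w)$ and $E(\cdot,y)$ acquire the factors
$\exp(-\pi i\Omega_{\alpha\alpha}-2\pi i\mathbf w_\alpha)$ and
$\pm\exp(-\pi i\Omega_{\alpha\alpha}-2\pi i\int_y^xu_\alpha)$. In \eqref{Z} these exponentials
cancel, because $\eb=\int_Du$. Hence $|Z|$ is single-valued in $p_0$, and by the maximum principle
$Z$ is independent of $p_0$. This shows that $\sigma(p_0)$ has exactly the automorphy factors of
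$\Theta(\eb)/\prod_\beta E(p_\beta,p_0)$. With these factors, \eqref{Z} is a single-valued
holomorphic $1$-form in each $p_\beta$. It vanishes when two of $p_1,\dots,p_g$ coincide, so
$Z=\Lambda\det(u_\alpha(p_\beta))$ with $\Lambda$ independent of all the points.

To find $\Lambda$, write $\sum_{k\le g}t^k/k!=\prod_{\beta=1}^g(1+\lambda_\beta t)$. The
$\lambda_\beta$ are distinct and nonzero, with $\sum\lambda_\beta=1$ and $\sum\lambda_\beta^k=0$
for $2\le k\le g$. Take $p_0=x$ and $z(p_\beta)=z(x)+s\lambda_\beta$. Then
$\eb=K^x+s\,u(x)+O(s^{g+1})$. As $s\to0$, the ratio
$\det(u_\alpha(p_\beta))/\prod_{\beta<\gamma}E(p_\beta,p_\gamma)$ tends to a numerical multiple of
$\mathcal W(x)$. So \eqref{Z} gives
\[
\Pi\,\sigma(x)^{g-1}\,\Theta\big(K^x+s\,u(x)\big)=\mathrm{const}\cdot\Lambda\,\mathcal W(x)\,s^g+O(s^{g+1}).
\]
The coefficient of $s^g$ yields \eqref{fay1}.

Finally, $\exp\int_y^x\omega_D=h(x)/h(y)$ with
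$h(x)=\sigma(x)\prod_\beta E(x,p_\beta)/E(x,p_0)$. With the automorphy factors just found, the
left side of \eqref{fay2} extends to a single-valued $1$-form in $x$. It has a simple pole with
residue $1$ at $y$, at most a simple pole at $p_0$, no other poles, and zeros at $p_1,\dots,p_g$.
The right side is the only such form.
\end{proof}

\subsection{Equations for $\tau_B$ and the Poisson property}

\begin{proposition}\label{prII}
Formula \eqref{II} holds on every leaf $\Qc_{g,n}[\rb]$. Equivalently,
\begin{equation}\label{taueq}
\frac{\partial\log\tau_B}{\partial A_j}=\frac1{12\pi i}\int_{b_j^-}\frac{S_B-S_v}v,\qquad
\frac{\partial\log\tau_B}{\partial B_j}=-\frac1{12\pi i}\int_{a_j^-}\frac{S_B-S_v}v .
\end{equation}
\end{proposition}

\begin{proof}
Write $\Theta_\alpha,\Theta_{\alpha\beta}$ for the derivatives of $\Theta$ at $\eb$, and introduce
the meromorphic $1$-form and quadratic differential
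\[
J=\omega_D+\sum_\alpha\frac{\Theta_\alpha}\Theta u_\alpha,\qquad
T=\frac12\omega_D^2+\omega_D\sum_\alpha\frac{\Theta_\alpha}\Theta u_\alpha
+\frac12\sum_{\alpha,\beta}\frac{\Theta_{\alpha\beta}}\Theta u_\alpha u_\beta .
\]
By the heat equation,
$\delta\Theta(\eb)=\sum\Theta_\alpha\delta\eb_\alpha+\frac1{4\pi i}\sum\Theta_{\alpha\beta}\delta\Omega_{\alpha\beta}$.
So Lemma \ref{rauch} gives $\delta\log Z=[T]$, and by \eqref{fay1}
\begin{equation}\label{step}
\tfrac32\,\delta\log\tau_B=\Big[\,T-\sum_\beta\tilde u_\beta\,B(p_\beta,\cdot)\Big].
\end{equation}

We compute the expression in brackets from \eqref{fay2}. In a flat coordinate $S_B=2q$, so with
$s=z(x)-z(y)$ we have $E(x,y)=s\,(1-\frac16qs^2+\dots)$. The left side of \eqref{fay2} is then
\[
\frac1s+J+\Big(T-\frac12J_z+\frac q6\Big)s+O(s^2),
\]
with all coefficients taken at $x$. The $y$-derivative of the right side is
$B(x,y)-\sum_\beta B(p_\beta,y)\tilde u_\beta(x)$, where $B(x,y)=s^{-2}+q/3+O(s)$. Comparing the
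constant terms of the two $y$-derivatives gives
\[
T-\sum_\beta\tilde u_\beta\,B(p_\beta,\cdot)=-\frac q2+\frac12J_z .
\]
The last term contributes to \eqref{step} a multiple of $\int_\CC\dd(J/v)\wedge\eta$. This
vanishes, since $(J/v)\,\eta$ is a smooth $1$-form on $\CC$. By \eqref{qv1} and \eqref{bil},
\[
\frac32\,\delta\log\tau_B=\frac1{2\pi i}\int_\CC v_1\wedge\eta=-\frac1{2\pi i}\langle v_1,\delta v\rangle .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thP}]
By \eqref{II}, the last term in \eqref{I} is zero. So $\Fc^*\Omega_G=-\Omega_{hom}$ for generic
$\rb$. The two leaves have the same dimension, so $\Fc$ is a local isomorphism between them, and
the homological bracket of two traces equals minus the right side of \eqref{gold}. Both sides of
this identity are continuous on $\Qc_{g,n}$, so it holds for all $\rb$.
\end{proof}

\begin{remark}\label{remtau}
In \cite{BK}, equations \eqref{taueq} are printed with $24\pi i$. Homogeneity gives an independent
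check. Take $n=0$. At each of the $4g-4$ branch points, $(S_B-S_v)v^{-1}\int_{x_i}^xv$ has residue
$5/6$. Then \eqref{taueq} and the bilinear relation give
$\tau_B(\kappa Q)=\kappa^{5(2g-2)/72}\tau_B(Q)$. This is the exponent recorded in \cite{BK};
the constant $24\pi i$ would give half of it.
\end{remark}

\section{WKB expansion of the generating function}

\subsection{Shear coordinates}\label{secshear}

Let $Q$ be saddle-free. The three horizontal trajectories leaving each zero end at poles. Together
they cut $\CC$ into horizontal strips, each with a pole at either end and one zero on either
boundary line \cite{Strebel}, \cite[Section 3]{BS}. One trajectory from each strip gives the edges
of $\Sigma_Q$. Each triangle contains one zero, and self-folded triangles are allowed. This
picture persists under small deformations of $Q$.

For an edge $e$, let $\ell_e$ be the preimage in $\Ch$ of an arc joining the two zeros of its
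strip. Orient this cycle so that $\Im\int_{\ell_e}v<0$. The punctured cover retracts onto the
union of these cycles, so the $\ell_e$ form a basis of $H_-$.

Since $\Re r_j<0$, a trajectory on $\Ch$ approaches $z_j^{(1)}$ in the direction of increasing
$\Re z$. We call this direction \emph{forward}. For small $\hbar$ take
$\nu_j=-r_j\sqrt{\hbar^{-2}+1/(4r_j^2)}$, so that $\Re\nu_j>0$. The Frobenius solution
$\psi=\zeta^{\nu_j}(1+O(\zeta))$ exists even in the resonant case, and it is holomorphic in the
moduli, including $\rb$. It is called \emph{recessive}. Along a forward trajectory it tends to zero
together with $\psi_z$. Since Wronskians are constant, this property determines it up to a factor.

Let $e$ separate the triangles $(1,2,3)$ and $(1,3,4)$, with vertices listed counterclockwise. Let
$\phi_1,\dots,\phi_4$ be the recessive solutions at these vertices, continued into the
quadrilateral. With $W(\phi,\tilde\phi)=\phi\,\partial\tilde\phi-\tilde\phi\,\partial\phi$, the
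shear coordinate of $e$ is defined by
\begin{equation}\label{shear}
\exp\rho_{\ell_e}=-\frac{W(\phi_1,\phi_2)\,W(\phi_3,\phi_4)}{W(\phi_2,\phi_3)\,W(\phi_4,\phi_1)} .
\end{equation}
It does not depend on the normalization of the $\phi_k$; in \cite{BK} it is denoted $2\zeta_e$.
We take the branch of the logarithm with $\rho_{\ell_e}-\hbar^{-1}\int_{\ell_e}v\to0$, which
exists by Proposition \ref{prIII} below, and extend $\rho$ to $H_-$ by linearity.

\subsection{Asymptotics of the shear coordinates}

All estimates in this subsection are uniform in a neighbourhood of $Q$ in the leaf.

\begin{lemma}
Let $I\subset\Ch$ be a compact arc containing no zero or pole of $v$, and suppose that the forward
trajectory of each point of $I$ ends at a pole. Then the recessive solution at this pole,
continued back along the trajectories, satisfies on $I$
\begin{equation}\label{ric}
\frac{\psi_z}\psi=-\frac1\hbar+\frac\hbar2q+\frac{\hbar^2}4q_z+O(\hbar^3).
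\end{equation}
\end{lemma}

\begin{proof}
Each of these trajectories enters a small disc $|\zeta|<\varepsilon$ around a pole and never
leaves it. The same is then true for nearby initial points and nearby $Q$. By compactness, the
trajectories form a continuous family which ends at one pole and stays away from the zeros. Along
them $q,q_z,q_{zz}$ are bounded by a constant $M$, because
$\partial_z=r_j^{-1}\zeta\partial_\zeta$ at a pole.

On a trajectory $z_0+[0,\infty)$ put $\psi_z/\psi=-\hbar^{-1}+y$. Equation \eqref{flat} becomes
$y_z=2y/\hbar-q-y^2$, which follows from
\[
y(z)=\int_0^\infty e^{-2s/\hbar}\,(q+y^2)(z+s)\,\dd s .
\]
For $\hbar^2M<1$ the right side is a contraction of the ball $\sup|y|\le\hbar M$. The fixed point
gives a solution $\psi$ which decays with its derivative, that is, the recessive one. The term
$y^2$ contributes $O(\hbar^3)$ to the integral, and Taylor's formula for $q(z+s)$ gives
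\eqref{ric}.
\end{proof}

\begin{proposition}\label{prIII}
For small $\hbar$ the Wronskians in \eqref{shear} are nonzero, and formula \eqref{III} holds.
\end{proposition}

\begin{proof}
Write $\approx$ for equality up to a factor $1+O(\hbar^3)$, and put
$\lambda=\hbar^{-1}v+\hbar v_1$.

\emph{One triangle.} Let $x$ be the zero in a triangle and $\zeta$ the coordinate \eqref{dist} at
$x$. For $k\in\mathbb Z/3$ put $\zeta_k=e^{-2\pi ik/3}\zeta$. The three arcs
\[
I_k=\{|\zeta|=\varepsilon,\ |\arg\zeta_k|\le\pi/3\}
\]
cover a small circle of fixed radius around $x$. Lift $I_k$ to the sheet on which
$\int_xv=\zeta_k^{3/2}$, with the principal branch. The forward trajectories from $I_k$ lie on the
$k$-th critical trajectory or in the two adjacent strips, so they all run to the $k$-th vertex.

The odd form $\lambda$ has no residue at $x$, so it has a unique odd primitive $P$ near $x$ on
$\Ch$. Integrating \eqref{ric}, we can normalize the recessive solution
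$\phi_k=\psi_kv^{-1/2}$ of the $k$-th vertex so that on $I_k$
\begin{equation}\label{psi}
\psi_k\approx\exp\big(-P+\hbar^2q/4\big),\qquad
v^{1/2}=\sqrt{3/2}\;e^{2\pi ik/3}\,\zeta_k^{1/4}\,(\dd\zeta)^{1/2}.
\end{equation}
At the common endpoint of $I_k$ and $I_{k+1}$, passing from $k$ to $k+1$ changes the signs of $z$
and $P$ and multiplies $v^{1/2}$ by $e^{2\pi i/3-\pi i/6}=i$. Evaluating the Wronskian at this
point by \eqref{ric} and \eqref{psi}, we get for every $k\in\mathbb Z/3$
\begin{equation}\label{W}
W(\phi_k,\phi_{k+1})\approx-i\,e^{\hbar^2q/2}\Big(\frac2\hbar-\hbar q\Big)\approx-\frac{2i}\hbar .
\end{equation}

\emph{Two triangles.} Normalize $\phi_1,\phi_2,\phi_3$ in this way at the zero $x$ of the triangle
$(1,2,3)$. Normalize $\tilde\phi_1,\tilde\phi_3,\tilde\phi_4$ at the zero $\tilde x$ of $(1,3,4)$,
with primitive $\tilde P$. Then $\tilde\phi_1=\alpha\phi_1$ and $\tilde\phi_3=\beta\phi_3$ for
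some constants $\alpha,\beta$. By \eqref{W},
$W(\tilde\phi_1,\tilde\phi_3)\approx W(\phi_3,\phi_1)$, so $\alpha\beta\approx-1$. Using
\eqref{W} again,
\[
\exp\rho_{\ell_e}=-\frac{W(\phi_1,\phi_2)\,\beta^{-1}W(\tilde\phi_3,\tilde\phi_4)}
{W(\phi_2,\phi_3)\,\alpha^{-1}W(\tilde\phi_4,\tilde\phi_1)}\approx-\frac\alpha\beta\approx\alpha^2 .
\]
Join the two circles by an arc inside the strip of $e$, on the sheet where the forward direction
leads to vertex $1$. By \eqref{ric}, the first formula in \eqref{psi} remains valid for $\psi_1$
along this arc. Hence $\alpha^2\approx\exp(2P-2\tilde P)$. Since $P$ and $\tilde P$ are odd,
$2P-2\tilde P$ is the integral of $\lambda$ over the cycle which goes from $x$ to $\tilde x$ on
this sheet and returns on the other. On this sheet $x$ lies on the upper boundary of the strip,
so the cycle is $\ell_e$. Thus $\exp\rho_{\ell_e}\approx\exp\int_{\ell_e}\lambda$.
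\end{proof}

\subsection{Proof of Theorem \ref{thM}}

For generic $\rb$, Proposition \ref{prA} and Theorem \ref{thP} give
\[
\delta(\Fc^*\theta_G-\theta_{hom})=-\Fc^*\Omega_G-\Omega_{hom}=0 .
\]
For fixed $\hbar$ the functions \eqref{shear} are holomorphic in all the moduli, including $\rb$.
So the form is closed for the remaining $\rb$ as well.

The remainder in \eqref{III} is holomorphic on the leaf and uniformly $O(\hbar^3)$. By Cauchy's
estimates, so are its derivatives on a smaller polydisc. Substitute \eqref{III} into
$\langle\rho,\delta\rho\rangle$. The term of order $\hbar^{-2}$ is $\theta_{hom}$, and there remains
\[
\delta\Gc=\langle v,\delta v_1\rangle+\langle v_1,\delta v\rangle+O(\hbar^2)
=\delta\langle v,v_1\rangle+2\langle v_1,\delta v\rangle+O(\hbar^2).
\]
By \eqref{II} this equals $\delta\big(\langle v,v_1\rangle-6\pi i\log\tau_B\big)+O(\hbar^2)$.
Integration over the polydisc gives \eqref{main}. \qed

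\section{Open problems}

We mention two questions about the method.
\begin{itemize}
\item The deformations of Section \ref{secvar} keep the biresidues fixed. Letting them vary would
add boundary terms to Propositions \ref{prI} and \ref{prII}. Do these terms give the extended
symplectomorphism proposed in \cite{BK}?
\item The leading term of $\Gc$ came from the identity \eqref{fay2}. Can the higher terms, which
\cite{BK} expects to be related to topological recursion, be obtained from similar identities?
\end{itemize}

\appendix
\section{Darboux coordinates for the Goldman form}

The following is Fock's formula \cite{Fock} written in the basis $a_j^-,b_j^-$; see also
\cite{GMN}, where it is derived from the Atiyah--Bott form. We include a proof in order to fix
the signs and to cover self-folded triangles.

\begin{proposition}\label{prA}
For generic $\rb$, wherever the Wronskians in \eqref{shear} are nonzero for all edges,
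\[
\Omega_G=2\sum_j\delta\rho_{a_j^-}\wedge\delta\rho_{b_j^-}=-\delta\theta_G .
\]
\end{proposition}

\begin{proof}
The cycles $\ell_e$ meet only at branch points. Near a branch point use the coordinate
$(\int_{x_i}^xv)^{1/3}$. The cycles of the three sides of the triangle, taken counterclockwise,
can be drawn through the origin in the directions $e^{-\pi i/6-2\pi ik/3}$, $k=0,1,2$. So each time
a side $e'$ follows a side $e$ in a triangle, we get a contribution $-1$ to $\ell_e\circ\ell_{e'}$.

Let $X,Y$ be compactly supported tangent vectors as in \eqref{AB}, and let $\delta_X,\delta_Y$ be
the corresponding variations. They do not change the connection near the punctures, so the
recessive solutions there may be kept fixed. In the notation of \eqref{shear}, orient $e$ from $3$
to $1$ and put $W_e=W(\phi_1,\phi_3)$. Let $H_e$ be the flat endomorphism with
$H_e\phi_1=\frac12\phi_1$ and $H_e\phi_3=-\frac12\phi_3$. In a flat frame, the continuation of
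$\phi_3$ along $e$ varies by $(\int_eX)\phi_3$. Hence
$\delta_X\log W_e=-\int_e\tr(H_eX)$. Put
\[
\gamma_X=-\sum_e(\delta_X\log W_e)\,\ell_e\in H_- .
\]
By \eqref{shear} and the intersection rule above, $\delta_X\rho_\ell=\ell\circ\gamma_X$ for all
$\ell\in H_-$.

In each triangle $\Delta$ write $Y=\nabla y_\Delta$. Near the vertices $y_\Delta$ is flat. Since
$PSL(2)$ acts simply transitively on triples of distinct lines, we can add a flat section so that
$y_\Delta$ preserves the recessive line near each of the three vertices. For $\Delta=(1,2,3)$ and
$\tilde\Delta=(1,3,4)$, the jump $y_{\tilde\Delta}-y_\Delta$ across $e$ is flat and preserves the
lines of $\phi_1$ and $\phi_3$. So it equals $\kappa H_e$ for a number $\kappa$.

Remove $Y$ from the quadrilateral by the gauge transformation $y_\Delta$, continued across $e$.
Then the lines $1,2,3$ do not move, and the line $4$ moves by $\kappa H_e$. If
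$\phi_k=f_k\phi_1+\phi_3$ for $k=2,4$, then \eqref{shear} equals $-f_4/f_2$, and
$\delta_Yf_4=\kappa f_4$. Thus $\kappa=\delta_Y\rho_{\ell_e}$. By Stokes' theorem,
\[
\Omega_G(X,Y)=-\sum_\Delta\oint_{\partial\Delta}\tr(Xy_\Delta)
=\sum_e\delta_Y\rho_{\ell_e}\int_e\tr(H_eX)=\gamma_X\circ\gamma_Y .
\]
It remains to note that for all $\gamma,\gamma'\in H_-$
\[
\gamma\circ\gamma'=2\sum_j\big((a_j^-\circ\gamma)(b_j^-\circ\gamma')-(b_j^-\circ\gamma)(a_j^-\circ\gamma')\big).
\qedhere
\]
\end{proof}

\end{document}
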